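\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\isl}{\ddot O}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Widths for molecular predissociation]{A short proof of the width
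asymptotics for molecular predissociation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P=-h^2\Delta\,{\bf I}_2+\diag(V_1,V_2)+hR(x,hD_x)$, where $V_2$ has a
non-degenerate well at energy $0$, $V_1$ is positive at the well and
non-trapping at that energy, and $R$ is a first-order pseudodifferential
coupling. Grigis and Martinez proved that the lowest resonance satisfies
$$
\Im\rho_1=-h^{n_0+(1-n_\Gamma)/2}f(h,\ln\tfrac1h)\,e^{-2S/h},
$$
where $f$ has a complete expansion in the terms $h^\ell(\ln\frac1h)^m$,
$m\le\ell$. We give a short proof, in which the WKB solution is never continued
as an outgoing wave. We construct a quasimode whose error is a Gaussian centred
on the boundary of the forbidden region, and obtain the width from a golden
rule. The level crossings are passed by means of one Laplace integral. The
proof also gives the exact condition under which the leading coefficient of $f$
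is positive.
\end{abstract}

\maketitle

\section{Introduction}

A molecule predissociates when a state bound by one electronic level leaks into
the continuous spectrum of another. In the Born--Oppenheimer approximation, the
decay rate is given by the width of a resonance of a $2\times2$ system of
semiclassical Schr\"odinger operators. For energies below the crossing of the
levels, Klein \cite{Kl} showed that this width is exponentially small. Grigis
and Martinez \cite{GrMa} found its complete asymptotics for the lowest
resonance:
\begin{equation}\label{intro}
\Im\rho_1\sim-h^{n_0+(1-n_\Gamma)/2}e^{-2S/h}
\sum_{0\le m\le\ell}f_{\ell,m}h^\ell(\ln\tfrac1h)^m .
\end{equation}
Here $S$ is the Agmon distance from the well to the sea, that is, to the
classically allowed region of the dissociative level, and $n_0$, $n_\Gamma$ are
integers attached to the minimal geodesics. Excited resonances were later
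treated by Ashida \cite{As} in dimension one and, as far as the exponential
rate is concerned, by Martinez and Sordoni \cite{MaSo}. We know of no proof of
\eqref{intro} other than the original one, and our purpose is to give a simpler
one.

The original proof follows the scheme of Helffer and Sj\"ostrand \cite{HeSj2}:
one computes the resonant state in the sea and measures its flux. Two steps of
that computation are long, and we replace both.

The first takes place at the shore, where the WKB solution meets a caustic.
Since the potentials are not analytic there, \cite{GrMa} relies on the method
of Fujii\'e, Lahmar-Benbernou and Martinez \cite{FLM}. The solution is carried
a distance $(h\ln\frac1h)^{2/3}$ into the sea by almost analytic extension, and
is identified with the resonant state by three propagation arguments, two of
them in $h$-dependent domains. We stop at the shore instead. Integrating in
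time a WKB solution of the heat equation, we obtain a compactly supported
quasimode $w$, with real phases only, such that $(P-E)w$ is essentially a
Gaussian $g$ of size $e^{-S/h}$. One weighted resolvent estimate then gives
$$
\Im\rho_1=-\Im\la\cR g,g\ra+\cO(h^\infty e^{-2S/h}),
$$
where $\cR$ is the outgoing resolvent of the operator whose well has been
filled. The right-hand side depends only on the evolution of $g$ over a short
time, and stationary phase evaluates it.

The second is the crossing of the levels, for which \cite{GrMa} extends
Pettersson's construction \cite{Pe} by a pseudodifferential calculus on series
of Weber functions. We write the solution as an absolutely convergent integral
of ordinary WKB functions. The usual calculus applies under the integral sign,
and the problem reduces to two transport equations.

Several ideas are borrowed. The integral at the crossing is suggested by the
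integral representation of the Weber functions used in \cite{Pe}, and is a
real-phase analogue of the integrals of Melrose and Uhlmann \cite{MeUh}. The
integral at the shore is a truncated relative of the Airy integral of
\cite{HeSj2}; passing from imaginary to real time at the turning point is the
physicists' picture of tunnelling \cite{Co}. Golden rules for quasimodes are
classical (see, e.g., \cite{GeSi}). Filling the well or the sea, and correcting
Agmon weights by logarithms, come from \cite{HeSj1,HeSj2}, and are used in
\cite{FLM,GrMa} too. The non-trapping estimate follows \cite{GeMa,Ma,SjZw}, and
Lemma \ref{phase} is a standard semiconcavity argument (see \cite{CaSi}).

We use without proof the standard semiclassical calculus \cite{DiSj}, the local
theory of a non-degenerate scalar well, and the definition of resonances by
distortion. No result of \cite{GrMa}, \cite{FLM} or \cite{Pe} is used.

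Sections \ref{secass} and \ref{secres} contain the assumptions and the theorem.
Section \ref{secgeo} describes the minimal geodesics, and Section \ref{secwkb}
constructs the quasimode. The resolvent estimates are proved in Section
\ref{secest}, the golden rule in Section \ref{seccomp}, and the expansion in
Section \ref{secwidth}.

\section{Geometrical assumptions}\label{secass}

On $L^2(\R^n;\C^2)$, $n\ge1$, let
$$
P=\diag(P_1,P_2)+hR,\qquad P_j=-h^2\Delta+V_j(x),\qquad p_j=\xi^2+V_j(x).
$$
The matrix $R=(R_{j,k})$ is formally self-adjoint. Its entries $R_{1,1}$,
$R_{1,2}$, $R_{2,2}$ are the left semiclassical quantizations of symbols
$r_{j,k}$, so that $R_{2,1}$ is the right quantization of
$r_{2,1}(x,\xi)=\overline{r_{1,2}(x,\bar\xi)}$. We write $r=(r_{j,k})$.

\begin{assumption}
The potentials are real, smooth and bounded. One has $V_1(0)>0$, $V_1$ has a
negative limit at infinity, and every trajectory of $H_{p_1}$ in $p_1^{-1}(0)$
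tends to infinity in both time directions. The potential $V_2\ge0$ vanishes
only at $0$, with $V_2''(0)>0$, and $\liminf_{|x|\to\infty}V_2>0$.
\end{assumption}

\begin{assumption}
The potentials have bounded holomorphic extensions to a sector
$\{|\Re x|\ge R_0,\ |\Im x|\le\delta|\Re x|\}$, in which $V_1$ keeps its limit
at infinity and $\Re V_2$ is bounded away from $0$.
\end{assumption}

Let $F\in C^\infty(\R^n;\R^n)$ vanish for $|x|\le R_0$ and equal $x$ for large
$|x|$. For small real $\nu$, put
$U_\nu v(x)=\det(1+\nu\,dF(x))^{1/2}v(x+\nu F(x))$.

\begin{assumption}\label{A3}
For some $M_0>\sup\min(V_1,V_2)$, the $r_{j,k}$ are smooth in $x\in\R^n$ and
holomorphic in $\xi$ near $\{|\Im\xi|\le\sqrt{M_0}\}$, and they are
$\cO(\la\Re\xi\ra)$ there with all their derivatives. For each $F$, the operator
$U_\nu RU_\nu^{-1}$ extends holomorphically to small complex $\nu$, as a
bounded family of first-order semiclassical pseudodifferential operators.
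\end{assumption}

These are the two properties for which the symbols are taken holomorphic in
\cite{GrMa} (see also \cite[Sections 2--3]{BrMa}). We need nothing else about
$R$.

The \emph{island} is $\isl=\{V_1>0\}$, and its boundary is the \emph{shore}.
Non-trapping implies $\nabla V_1\ne0$ on $\{V_1=0\}$. The \emph{crest} is
$\{V_1=V_2\}$; it bounds the \emph{cirque} $\{V_2<V_1\}$. Let
$V=\min(V_1,V_2)_+$, let $d$ be the distance associated with $V\,dx^2$, and put
$$
\varphi(x)=d(0,x),\qquad S=d(0,\partial\isl),\qquad
\Gamma=\overline{\{\varphi<S\}}\cap\partial\isl .
$$
Let $G$ be the set of geodesics of length $S$ that run in $\isl$ from $0$ to
the shore. Their end points form $\Gamma$.

\begin{assumption}
Each $\gamma\in G$ meets the crest at finitely many points, and at each of them
the derivative of $V_1-V_2$ along $\gamma$ is non-zero.
\end{assumption}

Starting from $0$, call these points $x^{(1)},\dots,x^{(N_\gamma)}$. The number
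$N_\gamma$ is odd. Put $n_0=\min_GN_\gamma$ and
$G_0=\{\gamma\in G:N_\gamma=n_0\}$.

Continue the geodesics from $0$ that are close to $G$ as trajectories of the
Hamilton field of $\xi^2-V_1$. Near $\Gamma\times\{0\}$ they sweep out a
Lagrangian manifold $\Lambda$. The \emph{caustic set} $\mathcal C$ is the set
of critical values of the projection $\Lambda\to\R^n$. Near $\Gamma$ it is a
smooth hypersurface (Lemma \ref{shore}). It is the set where the WKB solution
becomes singular, which is the sense in which $\mathcal C$ is used in
\cite[Section 4.4]{GrMa}.

\begin{assumption}\label{A5}
$\Gamma$ is a submanifold, of dimension $n_\Gamma$, along which $\mathcal C$
and $\partial\isl$ have a contact of order exactly two:
$V_1(x)\asymp\dist(x,\Gamma)^2$ for $x\in\mathcal C$ near $\Gamma$.
\end{assumption}

\begin{assumption}\label{A6}
Some $\gamma\in G_0$ is elliptic, in the sense that
$r_{1,2}(x,i\nabla\varphi(x))\ne0$ at the $x^{(j)}$ with $j$ odd, and
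$r_{2,1}(x,i\nabla\varphi(x))\ne0$ at the $x^{(j)}$ with $j$ even.
\end{assumption}

\section{Main result}\label{secres}

Let $P_\theta$ be the value of $U_\nu PU_\nu^{-1}$ at $\nu=i\theta$. For small
$\varepsilon_0,\theta>0$, the resonances in
$[-\varepsilon_0,\varepsilon_0]-i[0,\varepsilon_0\theta]$ are the eigenvalues of
$P_\theta$ in that set. They depend neither on $\theta$ nor on $F$, and there
are no eigenvalues above $[-\varepsilon_0,\varepsilon_0]$ \cite{Hu,HeMa}. Let
$e_1<e_2$ be the lowest eigenvalues of $-\Delta+\frac12\la V_2''(0)x,x\ra$, put
$$
E_1=e_1+r_{2,2}(0,0),\qquad k=h\ln\tfrac1h,
$$
and fix any $C_0>|E_1|+1$.

\begin{theorem}\label{main}
Suppose that Assumptions 1 to 5 hold. Among the resonances in
$[-\varepsilon_0,C_0h]-i[0,C_0k]$, the one with smallest real part,
$\rho_1=E_1h+\cO(h^2)$, satisfies
$$
\Im\rho_1=-h^{n_0+(1-n_\Gamma)/2}f(h,\ln\tfrac1h)\,e^{-2S/h},\qquad
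f\sim\sum_{0\le m\le\ell}f_{\ell,m}h^\ell(\ln\tfrac1h)^m .
$$
One has $f_{0,0}>0$ if Assumption \ref{A6} holds, and $f_{0,0}=0$ otherwise.
Moreover, for some $\beta\in\R$, every resonance $\rho$ in that set satisfies
$\Im\rho=\cO(h^\beta e^{-2S/h})$.
\end{theorem}

\begin{remark}
In the arXiv version of \cite{GrMa}, Assumption \ref{A6} is written with
$r_{1,2}$ at all the crossings. This makes no difference if $n_0=1$, or if
$r_{1,2}$ is even or odd in $\xi$. In general the indices must alternate, as
they do in \cite{MaSo}. Indeed, suppose that $n=1$, that $G$ consists of one
geodesic with three crossings, and that $r_{1,2}=1-i\xi/\varphi'(x^{(2)})$.
Then $r_{1,2}(x,i\varphi')>0$ along the geodesic, while $r_{2,1}(x,i\varphi')$
vanishes at $x^{(2)}$, so that $f_{0,0}=0$.
\end{remark}

All Sobolev norms below are semiclassical. A quantity is \emph{tempered} if it
is $\cO(h^{-N})$ for some $N$. A \emph{log-symbol} is a formal series
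$\sum_{0\le m\le\ell}h^\ell(\ln h)^ma_{\ell,m}$ with smooth coefficients, or a
Borel sum of it.

\section{Minimal geodesics}\label{secgeo}

Near $0$, the function $\varphi$ is smooth, $|\nabla\varphi|^2=V_2$,
$\varphi''(0)>0$, $\Delta\varphi(0)=e_1$, and the minimal geodesics from $0$ are
the integral curves of $\nabla\varphi$ (\cite{HeSj1}, \cite[Chapters 3 and
6]{DiSj}). In $\isl\setminus\{0\}$ the metric is continuous and non-degenerate,
and minimal geodesics exist by the usual compactness argument. We parametrize
them by $|\dot x|=2\sqrt V$ and put $\xi=\dot x/2$. Since
$\frac14|\dot x|^2+V\ge\sqrt V|\dot x|$, with equality for this
parametrization, their compact arcs minimize the action
$\mathcal A(x)=\int(\frac14|\dot x|^2+V(x))\,ds$.

As $V$ is Lipschitz, comparing $x$ with $x+\varepsilon\eta$ gives
$|\int\xi\cdot\dot\eta|\le C\int|\eta|$ for compactly supported $\eta$. So $\xi$
is Lipschitz with a uniform constant: minimal geodesics have no corners, and
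Ascoli's theorem applies to them in $C^1$. Off the crest, $(x,\xi)$ follows the
Hamilton field $H_q$ of $q=\xi^2-V$. Hence a geodesic that crosses the crest
transversally is determined by any one of its points $(x,\xi)$. Between two of
its points that are off the crest, the flow is a local diffeomorphism, because
the crossing times are smooth.

Near the shore, $\frac{d^2}{ds^2}V_1(x(s))=2|\nabla V_1|^2+\cO(V_1)\ge c>0$. So
each $\gamma\in G$ reaches the shore in finite time, with $\xi=0$. Each
$y\in\Gamma$ is reached, by a limit of minimal geodesics. Thus
$G=\{\gamma_y:y\in\Gamma\}$, where $\gamma_y(s)$, $s\le0$, is the trajectory
ending at $(y,0)$. Two such curves cannot meet, since switching from one to the
other would create a corner, and $N_{\gamma_y}$ is locally constant in $y$. Let
$K$ be the compact set formed by $0$ and all the $\gamma_y$. Our weights will be
$$
\varphi_S=\min(\varphi,S),\qquad \psi=(S-D)_+,\qquad\text{where }
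D(x)=d(x,\R^n\setminus\isl).
$$
By the triangle inequality,
\begin{equation}\label{psi}
\psi\le\varphi_S\ \text{ on }\R^n,\qquad
\psi<\varphi\ \text{ on }\isl\setminus K .
\end{equation}
We also have $|\nabla\psi|^2\le V$ almost everywhere, and $D\le CV_1^{3/2}$ in
$\isl$.

\begin{lemma}\label{phase}
Let $x_0\in K\cap\isl$. If $x_0$ is off the crest, $\varphi$ is smooth near
$x_0$. If $x_0$ is on the crest, let $V_-$ and $V_+$ be the potentials that are
the lower one before and after the crossing. Then there are smooth functions
$\varphi_\pm$ and $z$ near $x_0$ such that the crest is $\{z=0\}$, and
$$
|\nabla\varphi_\pm|^2=V_\pm,\quad \varphi=\varphi_\pm\text{ for }\pm z\ge0,\quad
\varphi_--\varphi_+=\tfrac12z^2,\quad \nabla\varphi_\pm\cdot\nabla z>0 .
$$
\end{lemma}

\begin{proof}
Let $x_0\ne0$ lie on $\gamma\in G$, with momentum $\xi_0$. As corners are
excluded, $\gamma$ is the only minimal geodesic from $0$ to $x_0$. A minimal
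geodesic from $0$ to a nearby point $x$ is therefore $C^1$-close to $\gamma$,
and crosses the crest transversally. Let $\xi$ be its final momentum.

In the island, $V$ is the minimum of two smooth functions, so that
$V(x+\eta)\le V(x)+\nabla V(x)\cdot\eta+C|\eta|^2$ for $x$ off the crest. A
small variation $\eta$ of an arc of these geodesics thus increases $\mathcal A$
by at most the boundary term $[\xi\cdot\eta]$ plus $C\|\eta\|_{C^1}^2$. Varying
the arc that ends at $x$, and the arc of $\gamma$ that starts at $x_0$, we get,
for $x'$ near $x_0$,
\begin{align}
\varphi(x')&\le\varphi(x)+\xi\cdot(x'-x)+C|x'-x|^2,\label{upper}\\
\varphi(x')\ge S-D(x')&\ge\varphi(x_0)+\xi_0\cdot(x'-x_0)-C|x'-x_0|^2.\notag
\end{align}
Bounding $\varphi(x)$ by \eqref{upper} at the base point $x_0$, we deduce
$(\xi_0-\xi)\cdot(x'-x)\le C(|x-x_0|^2+|x'-x|^2)$. Take $x'-x$ in the direction
of $\xi_0-\xi$ and of length $|x-x_0|$. This gives
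\begin{equation}\label{lip}
|\xi-\xi_0|\le C|x-x_0| .
\end{equation}

If $x_0$ is off the crest, the points $(x,\xi)$ lie on a smooth $n$-manifold,
the image under the flow of a piece of the graph of $d\varphi$ near $0$. By
\eqref{lip}, its tangent space at $(x_0,\xi_0)$ projects onto $\R^n$, so it is
the graph of a smooth function $\xi(x)$. By \eqref{upper},
$\nabla\varphi=\xi(x)$ almost everywhere, and $\varphi$ is smooth.

If $x_0$ is on the crest, there is one such manifold for each side, continued
across the crest by the flow of $\xi^2-V_\pm$. The projection of its tangent
space contains a half-space, so it is again a graph. Hence $\varphi$ is $C^1$,
and smooth up to the crest on each side. Let $\varphi_\pm$ solve the
non-characteristic problem $|\nabla\varphi_\pm|^2=V_\pm$ with the Cauchy data of
$\varphi$ on the crest. Then $\varphi_--\varphi_+$ vanishes to second order
there. With $X=\nabla(\varphi_-+\varphi_+)\cdot\nabla$ we have
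$X^2(\varphi_--\varphi_+)=X(V_--V_+)>0$, which yields $z$.
\end{proof}

The manifold $\Lambda$ is thus the flow-out of the graph of $d\varphi$ over the
last arcs of the $\gamma_y$. Let $\sigma$ be the primitive of $\xi\,dx$ on
$\Lambda$ that continues $\varphi$. The number $\sigma(x,\xi)$ is the length of
a path from $0$ to $x$ in the closed island.

\begin{lemma}\label{shore}
Near $\Gamma\times\{0\}$, the critical set $\Sigma$ of the projection
$\pi:\Lambda\to\R^n$ is a hypersurface, which $\pi$ embeds with image
$\mathcal C$. Under Assumption \ref{A5}, there is a smooth function $\Phi_0$
near $\Gamma$ such that
$$
\Phi_0-S\asymp\dist(x,\Gamma)^2,\quad
\Sigma=\{(x,\nabla\Phi_0):|\nabla\Phi_0|^2=V_1\},\quad
\Phi_0\circ\pi=\sigma\text{ on }\Sigma .
$$
\end{lemma}

\begin{proof}
Let $y\in\Gamma$ and $\bn=\nabla V_1(y)$. The tangent space of $\Lambda$ at
$(y,0)$ contains $H_q=(0,\bn)$. We first show that it contains no $(0,\eta)$
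with $0\ne\eta\perp\bn$. Along $\gamma_y$, the linearized flow
$\delta\dot x=2\delta\xi$, $\delta\dot\xi=V_1''\delta x$ sends $(v,0)$ and
$(0,\eta)$ to
$$
(v+\cO(s^2),\ \cO(s))\qquad\text{and}\qquad(2s\eta+\cO(s^3),\ \eta+\cO(s^2)).
$$
Apply this to the flow-out of $\partial\isl\times\{0\}$, that is, with
$v\perp\bn$ and $\eta=\bn$. For small $s<0$, this flow-out is the graph of
$-d\tilde D$ near $\gamma_y(s)$, where $\tilde D\ge D$ is the length of the
trajectory to the shore. The matrix $Z=-\tilde D''(\gamma_y(s))$ satisfies
$Z=\cO(1/|s|)$, and $Zv=\cO(s)$ for $v\perp\bn$. Since $\varphi+\tilde D\ge S$,
with equality on $\gamma_y$, we have $\varphi''\ge Z$. If $(0,\eta)$ is tangent
to $\Lambda$ and $\eta\perp\bn$, then $\delta\xi=\varphi''\delta x$ for
$\delta x=2s\eta+\cO(s^3)$, so that
$$
2s|\eta|^2+\cO(s^3)=\delta\xi\cdot\delta x\ge Z\delta x\cdot\delta x=\cO(s^3).
$$
As $s<0$, this forces $\eta=0$.

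So at $(y,0)$ the kernel of $d\pi$ is $\R H_q$, and its range is $\bn^\perp$
because $q=0$ on $\Lambda$. In coordinates $(m,s)$ on $\Lambda$ with
$H_q=\partial_s$, the Jacobian of $\pi$ is $\det(\partial_mx,2\xi)$. Its
$s$-derivative at $(y,0)$ is $\det(\partial_mx,2\bn)\ne0$. Hence $\Sigma$ is a
hypersurface transversal to $H_q$, and $\pi$ embeds it.

On $\Sigma$, the vector $2\xi=d\pi(H_q)$ is tangent to $\mathcal C$. Regarding
$\sigma$ as a function on $\mathcal C$, we thus have
$\xi=\nabla_{\mathcal C}\sigma$, and
$$
|\nabla_{\mathcal C}\sigma|^2=V_1\asymp\dist(x,\Gamma)^2,\qquad
\sigma\ge S-D\ge S-C\dist(x,\Gamma)^3 .
$$
So the Hessian of $\sigma$ transversal to $\Gamma$ is non-degenerate and
non-negative. Put $\Phi_0(x)=\sigma(x_{\mathcal C})+|x-x_{\mathcal C}|^2$, where
$x_{\mathcal C}$ is the point of $\mathcal C$ nearest to $x$. The function
$|\nabla\Phi_0|^2-V_1$ vanishes on $\mathcal C$, and nowhere else near $\Gamma$,
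since its gradient at $y$ is $-\bn$.
\end{proof}

\section{WKB constructions}\label{secwkb}

\subsection{Preliminaries}

\begin{lemma}\label{weights}
Let $\phi$ be a bounded real function with Lipschitz constant at most
$\mu<\sqrt{M_0}$.

{\rm(a)} There are $C,c>0$, depending only on $\mu$ and $R$, such that, for all
measurable $X\subset\R^n$,
$$
\|e^{\phi/h}Rv\|_{L^2(X)}\le Ce^{-c\dist(X,\supp v)/h}\|e^{\phi/h}v\|_{H^1}.
$$

{\rm(b)} Let $\Phi\ge\phi$ be smooth on an open set $U$, with
$|\nabla\Phi|^2<M_0$. There are differential operators $\mathsf r_j$, with
$\mathsf r_0=r(x,i\nabla\Phi)$, such that, for $a\in C_0^\infty(U)$ and all $N$,
$$
\Big\|e^{\phi/h}\Big(R(e^{-\Phi/h}a)-e^{-\Phi/h}\sum_{j<N}h^j\mathsf r_ja\Big)
\Big\|=\cO(h^N).
$$
This holds uniformly if $\Phi$ and $a$ depend smoothly on a parameter in a
compact set.
\end{lemma}

\begin{proof}
(a) We argue as Combes and Thomas \cite{CoTh}. For $|\eta|\le\sqrt{M_0}$, the
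operator $e^{x\cdot\eta/h}Re^{-x\cdot\eta/h}$ has symbol $r(x,\xi+i\eta)$, so it
is uniformly bounded from $H^1$ to $L^2$. Let $\chi_m=\chi_0(x/h-m)$,
$m\in\mathbb Z^n$, be a smooth partition of unity with compact supports. Taking
$\eta$ in the direction of $m-m'$, we get
$\|\chi_mR\chi_{m'}v\|\le Ce^{-\sqrt{M_0}|m-m'|}\|\chi_{m'}v\|_{H^1}$. The weight
costs a factor $Ce^{\mu|m-m'|}$, and Schur's test gives (a).

(b) We may assume that $a$ is supported in a ball contained in $U$. Let $\chi$
be supported in that ball and equal to $1$ near $\supp a$. By (a), the term
$(1-\chi)R(e^{-\Phi/h}a)$ is negligible. Shifting $\xi$ by
$i\int_0^1\nabla\Phi(y+s(x-y))\,ds$ in its kernel, we see that
$\chi e^{\Phi/h}Re^{-\Phi/h}\chi$ is an ordinary semiclassical
pseudodifferential operator. Its action on $a$ has the usual expansion.
\end{proof}

Let $E\sim E_1h+E_2h^2+\cdots$. By (b), $e^{\Phi/h}(P-E)e^{-\Phi/h}$ acts on
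amplitudes as a formal series of differential operators,
\begin{equation}\label{formal}
\begin{gathered}
\cP=\diag(V_j-|\nabla\Phi|^2)+h\cP_1+h^2\cP_2+\cdots,\\
\cP_1=2\nabla\Phi\cdot\nabla+\Delta\Phi+r(x,i\nabla\Phi)-E_1 .
\end{gathered}
\end{equation}
In the local constructions below, equations between functions hold modulo
$\cO(h^\infty e^{-\varphi_S/h})$, and $P$ is applied after a cut-off. By (a),
the choice of the cut-off does not matter.

\subsection{In the cirque, and between the crossings}\label{secbetween}

Consider an open set that avoids the crest and on which $\varphi<S$ is smooth.
Let $V_j$ be the lower potential there, and take $\Phi=\varphi$. A \emph{formal
solution} is a log-symbol $a$ with $\cP a=0$; equivalently,
$(P-E)(e^{-\varphi/h}a)=0$. By \eqref{formal}, at each order the component of
$a$ other than the $j$-th is given algebraically by the terms of lower order.
The $j$-th component then solves a transport equation for the operator
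$$
\cL_j=2\nabla\varphi\cdot\nabla+\Delta\varphi+r_{j,j}(x,i\nabla\varphi)-E_1 .
$$
In particular the leading term has only a $j$-th component $a_0$, and
$\cL_ja_0=0$. Formal solutions therefore continue uniquely along the geodesics,
up to the next crossing or to the shore. On such an arc, $a_0$ vanishes
everywhere or nowhere.

If $h^\ell$ is the lowest power of $h$ present in a formal solution, the
coefficient of each $h^\ell(\ln h)^m$ has the form of a leading term. By
successive subtractions we obtain the following matching principle.
\begin{itemize}
\item[(M)] If every solution of $\cL_ja_0=0$ is the leading term of a member of
some family of formal solutions, then every formal solution is a sum
$\sum_{m\le\ell}h^\ell(\ln h)^ma^{(\ell,m)}$ with $a^{(\ell,m)}$ in that family.
\end{itemize}

Near $0$ we proceed as in \cite{HeSj1}. If $f(0)=0$, the equation
$2\nabla\varphi\cdot\nabla u=f$ has the smooth solution
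$\int_{-\infty}^0f\circ\exp(2s\nabla\varphi)\,ds$. The zeroth-order term of
$\cL_2$ vanishes at $0$, so we can solve $\cL_2a_0=0$ with $a_0(0)=1$. The later
equations read $\cL_2a_\ell=E_{\ell+1}a_0+(\text{known terms})$, and we choose
$E_{\ell+1}$ so that the right-hand side vanishes at $0$. This fixes the series
$E$, which is real because $P$ is symmetric; we take a real Borel sum. Our first
local solution is $h^{-n/4}e^{-\varphi/h}a$, with $a$ the formal solution just
found.

\subsection{At the crest}\label{seccrest}

Let $K'$ be the compact set of the crossing points of a given rank on the
geodesics that end in a given component of $\Gamma$. The functions $\varphi_\pm$
and $z$ of Lemma \ref{phase} are unique, so they are defined near all of $K'$.
We label the components by $-$ and $+$, put
$X_\pm=2\nabla\varphi_\pm\cdot\nabla$, and define $\cL_\pm$ on both sides of the
crest by means of $\varphi_\pm$.

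We work for $|t|\le T$, with $T$ small, and for $x$ in a small neighbourhood
$U\subset\{|z|<T/2\}$ of $K'$. We choose $U$ so that each of the flows of
$X_\pm$ joins every point of $U$ to the crest within $U$. (Take
$\dist(x',K')+C|z|<\varepsilon$, where $x'$ is the projection of $x$ on the
crest and $C$ is large.)

\begin{proposition}\label{crossing}
Let $a$ be a formal solution on $U\cap\{z<0\}$. There is a solution of
$(P-E)w=0$ on $U$, with all the $e^{\varphi/h}\partial^\alpha w$ locally
tempered, such that
$$
w=e^{-\varphi/h}a\ \text{ for }z<0,\qquad
w=h^{1/2}e^{-\varphi/h}a'\ \text{ for }z>0,
$$
where $a'$ is a formal solution. On the crest, the leading terms satisfy
\begin{equation}\label{transfer}
a_0'=-\sqrt{2\pi}\ \frac{r_{+,-}(x,i\nabla\varphi)}{2\nabla\varphi\cdot\nabla z}
\ a_0 .
\end{equation}
\end{proposition}

\begin{proof}
Put
$$
\Phi(x,t)=\varphi_--tz+\tfrac12t^2=\varphi_++\tfrac12(t-z)^2 .
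$$
Then $\min_{0\le t\le T}\Phi=\varphi<\Phi(\cdot,T)$, and
$$
V_--|\nabla\Phi|^2=t\kappa_-,\qquad V_+-|\nabla\Phi|^2=(t-z)\kappa_+,
$$
where $\kappa_-=X_-z-t|\nabla z|^2$ and $\kappa_+=X_+z-(t-z)|\nabla z|^2$ are
positive. We look for
\begin{equation}\label{crossint}
w=\frac1h\int_0^Te^{-\Phi/h}A\,dt,\qquad A\sim\sum_{\ell\ge0}h^\ell A^\ell,
\end{equation}
where $A^\ell$ is a polynomial of degree at most $\ell$ in $\lambda=\ln t$, with
coefficients smooth on $U\times[-T,T]$. The Borel sum is taken in $L^1(dt)$ with
values in $C^\infty(U)$. It suffices to find a series $J$ of the same kind such
that $e^{-\Phi/h}\cP A=-h\partial_t(te^{-\Phi/h}J)$, since the boundary term is
zero at $t=0$ and negligible at $t=T$. Treating $\lambda$ as an independent
variable, we must solve
\begin{equation}\label{crosseq}
\cP A-t(t-z)J+h(1+t\partial_t+\partial_\lambda)J=0 .
\end{equation}

We try
$$
A^\ell=\begin{pmatrix}(t-z)\alpha^\ell\\ t\beta^\ell\end{pmatrix}+\tilde A^\ell,
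\qquad
J^\ell=\begin{pmatrix}\kappa_-\alpha^\ell\\ \kappa_+\beta^\ell\end{pmatrix},
\qquad \tilde A^0=0,
$$
where $\alpha^\ell$, $\beta^\ell$ depend only on $(x,\lambda)$, and
$\deg\alpha^\ell\le\ell$, $\deg\beta^\ell<\ell$, $\deg\tilde A^\ell<\ell$. The
terms in $\alpha^\ell$ and $\beta^\ell$ cancel in \eqref{crosseq} at order
$h^\ell$. At order $h^{\ell+1}$ there remains
\begin{equation}\label{step}
\begin{pmatrix}t\kappa_-\tilde A_-^{\ell+1}\\
(t-z)\kappa_+\tilde A_+^{\ell+1}\end{pmatrix}
=Y^\ell-\cP_1\begin{pmatrix}(t-z)\alpha^\ell\\ t\beta^\ell\end{pmatrix}
-(1+t\partial_t+\partial_\lambda)J^\ell .
\end{equation}
Here $Y^\ell=-\cP_1\tilde A^\ell-\sum_{j\ge2}\cP_jA^{\ell+1-j}$ is known by
induction, and has degree less than $\ell$. Equation \eqref{step} determines
$\tilde A^{\ell+1}$, of degree at most $\ell$, provided that the first row of
its right-hand side vanishes at $t=0$ and the second at $t=z$. The off-diagonal
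entries of $\cP_1$ drop out of these two conditions, which become
$$
(X_-z)\partial_\lambda\alpha^\ell-z\cL_-\alpha^\ell=Y^\ell_-|_{t=0},\qquad
\cL_+(z\beta^\ell)+(X_+z)\partial_\lambda\beta^\ell=Y^\ell_+|_{t=z}.
$$

We solve both by descending induction on the power of $\lambda$; a subscript $m$
denotes the coefficient of $\lambda^m$. The second is a transport equation for
$z\beta_m^\ell$, which we solve with the value $0$ on the crest. The first reads
$$
z\cL_-\alpha^\ell_m=(m+1)(X_-z)\alpha^\ell_{m+1}-Y^\ell_{-,m}|_{t=0},
$$
and its right-hand side is $0$ for $m=\ell$. For $m\ge1$ we choose the value of
$\alpha_m^\ell$ on the crest so that the next right-hand side vanishes there,
and is therefore divisible by $z$. The value of $\alpha_0^\ell$ is free. This
solves \eqref{crosseq}. For $\ell=0$, the function $\alpha^0$ is an arbitrary
solution of $\cL_-\alpha^0=0$, and
$$
\beta^0=0,\qquad \tilde A^1_+=-r_{+,-}(x,i\nabla\Phi)\,\alpha^0/\kappa_+ .
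$$

It remains to expand \eqref{crossint}; the expansions are formal solutions,
since $w$ is a solution. For $z<0$, the substitution $t=hs$ gives
$$
e^{\varphi/h}w=\int_0^{T/h}e^{-s|z|-hs^2/2}A(x,hs,\ln h+\ln s)\,ds,
$$
a log-symbol with leading term $\alpha^0$. For $z>0$, we apply Laplace's method
at $t=z$. As $A^0$ vanishes there and $A^0_+=0$, the function
$h^{-1/2}e^{\varphi/h}w$ is a classical symbol, with leading term
$\sqrt{2\pi}\,(\tilde A^1_++t\beta^1)|_{t=z}$. This gives \eqref{transfer}.
Since $\alpha^0$ is arbitrary, (M) completes the proof.
\end{proof}

\subsection{At the shore}\label{secshore}

Alternating Sections \ref{secbetween} and \ref{seccrest}, we arrive on the last
arc of $\gamma_y$ with a solution
\begin{equation}\label{last}
h^{N_{\gamma_y}/2-n/4}e^{-\varphi/h}a .
\end{equation}
Its leading term is non-zero on $\gamma_y$ exactly when $\gamma_y$ is elliptic.

Near $\Gamma$, and for $0\le t\le T$ with $T$ small, let $\Phi$ now be the
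solution of
$$
\partial_t\Phi=|\nabla\Phi|^2-V_1,\qquad\Phi(\cdot,0)=\Phi_0 .
$$
The graph of $d_x\Phi(\cdot,t)$ is the image of that of $d\Phi_0$ under the
Hamilton flow of $\xi^2-V_1$ at time $-t$, and $\partial_t\Phi$ is constant along
this flow. Hence, by Lemma \ref{shore},
\begin{equation}\label{crit}
\partial_t\Phi(x,t)=0\quad\Longrightarrow\quad
(x,\nabla\Phi)\in\Lambda\ \text{ and }\ \Phi(x,t)=\sigma(x,\nabla\Phi).
\end{equation}
On $\Gamma\times\{0\}$ we have $\partial_t\Phi=\partial_t^2\Phi=0$ and
$\partial_t^3\Phi=2|\nabla V_1|^2$. We can thus choose $T$, and then a
neighbourhood $U$ of $\Gamma$, so that for $x\in U$ the function
$\partial_t\Phi(x,\cdot)$ is strictly convex on $[0,T]$ and positive at $T$.

The minimum of $\Phi(x,\cdot)$ is then either $\Phi_0(x)\ge S$ or, by
\eqref{crit}, the length of a path from $0$ to $x$. Suppose that it equals
$\psi(x)$. In the first case $x\in\Gamma$, and in the second the path extends to
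an element of $G$. Therefore
\begin{equation}\label{shorebound}
\Phi\ge\varphi_S,\qquad \Phi(\cdot,T)>\varphi_S,\qquad
\Phi(x,t)>\psi(x)\ \text{ for }x\notin K .
\end{equation}

Next we solve the backward heat equation
$(P-E-h\partial_t)(e^{-\Phi/h}A)=0$, that is,
$(\cP+\partial_t\Phi-h\partial_t)A=0$, with $A$ a classical symbol. The principal
part is $\diag(0,V_2-V_1)$. So the second component of $A$ is determined
algebraically, and the first by transport equations along
$\partial_t-2\nabla\Phi\cdot\nabla$, with arbitrary data at one time $t_0$. Put
$$
w=h^{-1/2}\int_0^Te^{-\Phi/h}A\,dt .
$$
By Lemma \ref{weights} and \eqref{shorebound}, we have on $U$
\begin{equation}\label{source}
(P-E)w=-h^{1/2}e^{-\Phi_0/h}A(\cdot,0).
\end{equation}

Fix a small $t_0>0$. At $x=\gamma_y(-t_0)$ we have $\partial_t\Phi(x,t_0)=0$. We
also have $\partial_t\Phi(x,0)<0$, because $\nabla\Phi_0(x)=\cO(t_0^2)$ and
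$V_1(x)\asymp t_0^2$. By convexity, near these points $\Phi(x,\cdot)$ has a
unique minimum $t(x)$, which is interior and non-degenerate. By \eqref{crit}, the
minimal value is $\varphi(x)$. Laplace's method shows that $e^{\varphi/h}w$ is a
formal solution there, whose leading term is that of $A$ at $t(x)$, multiplied by
$(2\pi/\partial_t^2\Phi)^{1/2}$. This term is arbitrary on the hypersurface
$\{t(x)=t_0\}$, which is transversal to the $\gamma_y$. By (M), a suitable
log-symbol $A$ makes $h^{N_{\gamma_y}/2-n/4}w$ agree with \eqref{last}. The curve
$t\mapsto(\gamma_y(-t),t)$ is a characteristic, so the leading term of $A(y,0)$
is non-zero exactly when $\gamma_y$ is elliptic.

\subsection{Global asymptotic solution}

\begin{proposition}\label{quasimode}
There is a smooth function $w=(w_1,w_2)$, supported in a fixed compact set, such
that $\|w\|=1$, $\|w_1\|_{H^1}=\cO(h)$, all the
$e^{\varphi_S/h}\partial^\alpha w$ are tempered, and
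$$
\|e^{\psi/h}((P-E)w-g)\|=\cO(h^\infty),\qquad
g=h^{(n_0+1)/2-n/4}e^{-\Phi_0/h}a .
$$
Here $a$ is a log-symbol supported near $\Gamma$, with leading term $(a_0,0)$.
For $y\in\Gamma$, one has $a_0(y)\ne0$ if and only if $\gamma_y$ belongs to $G_0$
and is elliptic.
\end{proposition}

\begin{proof}
Finitely many local solutions cover $K$, and they agree on their overlaps near
$K$. Glue them with cut-offs whose sum is $1$ near $K$. By Lemma
\ref{weights}(a), the estimate can be checked locally. Near a point of $K$ it
holds by construction. Away from $K$, the local solutions and their derivatives
are $\cO(h^\infty e^{-\psi/h})$, by \eqref{psi} and \eqref{shorebound}; so is $g$
away from $\Gamma$. The form of $g$ follows from \eqref{last} and \eqref{source},
since $N_\gamma-n_0$ is even. Finally we divide by $\|w\|$, which is an elliptic
classical symbol by Laplace's method at $0$.
\end{proof}

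\section{Resolvent estimates}\label{secest}

From now on $\theta=Mk$, where $M$ is any sufficiently large constant, and the
spectral parameter $\zeta$ lies in $\cD=[-\varepsilon_0,C_0h]+i[-C_0k,C_0k]$.

\subsection{The non-trapping estimate}

For small $\varepsilon_0$, there is a real $b\in C_0^\infty(\R^{2n})$, odd in
$\xi$ and zero for $x$ near $0$, such that $\cG=F(x)\cdot\xi+b$ satisfies
\begin{equation}\label{escape}
H_{p_1}\cG\ge c>0\quad\text{on }\{|p_1|\le2\varepsilon_0\}.
\end{equation}
Indeed, $x\cdot\nabla V_1\to0$ at infinity by Cauchy's estimates. So
$H_{p_1}(F\cdot\xi)+\omega(x)\ge2c$ on that set, for some
$\omega\in C_0^\infty(\R^n)$. By non-trapping, the integral
$b_0=-\frac12\int\operatorname{sgn}(t)\,\omega(x(t))\,dt$ along the trajectory
through $(x,\xi)$ is smooth and bounded on $\{|p_1|<3\varepsilon_0\}$. It is odd
in $\xi$, and $H_{p_1}b_0=\omega$. Take $b=\chi_1(p_1)\chi_2(\varepsilon x)b_0$,
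with cut-offs $\chi_1$, $\chi_2$ and $\varepsilon$ small.

Let $B$ be the Weyl quantization of $b$. The operators $e^{\pm\theta B/h}$ are
tempered on $L^2$ and on $H^2$.

\begin{proposition}\label{nontrap}
Let $W=\cO(h)$ be self-adjoint, with $BW=\cO(h^\infty)$. Suppose that
$\zeta\in\cD$ and
\begin{equation}\label{coercive}
P_2+hR_{2,2}+W_{2,2}-\Re\zeta\ge ch .
\end{equation}
Then $P_\theta+W-\zeta$ is invertible, and
$$
\|e^{-\theta B/h}(P_\theta+W-\zeta)^{-1}e^{\theta B/h}\|_{L^2\to H^2}
=\cO(h^{-1}).
$$
In particular the inverse is tempered.
\end{proposition}

\begin{proof}
Expand $Q=e^{-\theta B/h}(P_\theta+W)e^{\theta B/h}$ by Taylor's formula in
iterated commutators with $\theta B/h$. The term of order $j$ is $\cO(\theta^j)$,
and the remainder of order $N$ is $\cO(\theta^N)$ times a tempered factor
independent of $N$. Hence, from $H^2$ to $L^2$,
$$
Q=P+W-i\theta\diag(L_1,L_2)+\cO(\theta^2),
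$$
where $L_j$ is the Weyl quantization of $H_{p_j}\cG$. Note that $\theta^2=o(h)$.
Let $f=(Q-\zeta)v$. By ellipticity, $\|v\|_{H^2}\le C(\|v\|+\|f\|)$. Here and in
the rest of the proof, $C$ is independent of $M$ once $h$ is small.

The first row shows that $f'=(P_1-\Re\zeta-i\theta L_1)v_1$ satisfies
$\|f'\|\le C(\|f\|+k\|v\|)$. By \eqref{escape} we have
$H_{p_1}\cG+C(p_1-\Re\zeta)^2\ge\la\xi\ra^4/C$. G{\aa}rding's inequality, and the
identity $\theta\la L_1v_1,v_1\ra=-\Im\la f',v_1\ra$, give
\begin{align*}
\|v_1\|_{H^2}^2&\le C|\la L_1v_1,v_1\ra|+C\|(P_1-\Re\zeta)v_1\|^2\\
&\le C\theta^{-1}\|f'\|\,\|v_1\|+C\|f'\|^2+C\theta^2\|v_1\|_{H^2}^2 .
\end{align*}
Thus $\|v_1\|_{H^2}\le C(\theta^{-1}\|f\|+M^{-1}\|v\|)$.

Pair the second row with $v_2$ and take the real part. Then $L_2$ disappears, and
\eqref{coercive} gives $\|v_2\|\le C(h^{-1}\|f\|+\|v_1\|_{H^1})+o(1)\|v\|$. For
large $M$ we obtain $\|v\|_{H^2}\le Ch^{-1}\|f\|$. The adjoint of $Q-\zeta$ has
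the same form, with $-\theta$ in place of $\theta$, and obeys the same estimate.
\end{proof}

\subsection{Agmon estimates}

We use the norm
$$
\tn v=\|e^{\psi/h}v\|+\|e^{\psi/h}h\nabla v\|+\|e^{\psi/h}h^2\Delta v\|,
$$
for which $\|v\|_{H^2}\le C\tn v\le C'e^{S/h}\|v\|_{H^2}$.

Fix $\chi\in C_0^\infty(\R^n)$, equal to $1$ near the closure of
$\isl\cup\supp w$. We are free to enlarge $R_0$, and we do it so that
\begin{equation}\label{far}
\|(P_\theta-P)\chi\|_{H^2\to L^2}+\|\chi(P_\theta-P)\|_{H^2\to L^2}
=\cO(e^{-3S/h}).
\end{equation}
To see that this is possible, note that for real $\nu$ we have
$(U_\nu PU_\nu^{-1}-P)\chi=h(U_\nu-1){\bf 1}_{|x|\ge R_0}R\chi$. By Lemma
\ref{weights}(a), this is $\cO(e^{-4S/h})$ if $R_0$ is large. The left-hand side
is holomorphic and bounded in a fixed disc, so the two-constants theorem gives
the bound at $\nu=i\theta\to0$. The second term is treated in the same way.

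Since $\psi=S$ on $\supp(1-\chi)$, it follows from \eqref{far} that
\begin{equation}\label{form}
\begin{gathered}
\|(P_\theta-P)v\|\le Ce^{-S/h}\tn v,\\
|\la(P_\theta-P)v,v'\ra|\le Ce^{-2S/h}\tn v\,\tn{v'}.
\end{gathered}
\end{equation}

For a large constant $C_1$, we fill the well and the sea up to the level $C_1h$
by
$$
W_0=\diag(0,(C_1h-V_2)_+),\qquad W_\infty=\diag((C_1h-V_1)_+,0).
$$
We have $\psi\le Ch$ on $\supp W_0$, and $\psi\ge S-Ch$ on $\supp W_\infty$.
Proposition \ref{nontrap} applies to $W_0$ for all $\zeta\in\cD$, and we put
$\cR(\zeta)=(P_\theta+W_0-\zeta)^{-1}$.

\begin{proposition}\label{agmon}
There is $N$ such that $\tn{\cR(\zeta)f}\le h^{-N}\|e^{\psi/h}f\|$ for
$\zeta\in\cD$.
\end{proposition}

\begin{proof}
We first prove this for the resolvent $\hat\cR(\zeta)$ of
$\hat P=P+W_0+W_\infty$, whose potentials are $\max(V_j,C_1h)$. We have
$V\ge c\psi(S-\psi)$, because $\psi\le\varphi\le CV$ near $0$ and $S-\psi\le CV$
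near the shore. Let $\phi=\Theta(\psi)$, where
$$
\Theta(0)=0,\qquad\Theta'(s)=\Big(1-\frac{C_1h}{c\,s(S-s)}\Big)_+ .
$$
Then $\phi=\psi+\cO(k)$. Where $\Theta'(\psi)>0$ we have
$V-|\nabla\phi|^2\ge V(1-\Theta'(\psi))\ge C_1h$, and elsewhere $\nabla\phi=0$.
So $\max(V_j,C_1h)-|\nabla\phi|^2\ge C_1h$ almost everywhere. With
$\tilde v=e^{\phi/h}v$, Agmon's identity and Lemma \ref{weights}(a) give
$$
\Re\la e^{\phi/h}(\hat P-\zeta)v,\tilde v\ra\ge
\|h\nabla\tilde v\|^2+(C_1-C_0)h\|\tilde v\|^2-Ch\|\tilde v\|_{H^1}^2
\ge h\|\tilde v\|_{H^1}^2
$$
if $C_1$ is large. The equation then bounds $e^{\phi/h}h^2\Delta v$. As
$e^{\pm(\phi-\psi)/h}$ are tempered, the estimate holds for $\hat\cR$.

Now write $\cR=\hat\cR+\cR(W_\infty+P-P_\theta)\hat\cR$. By \eqref{form} and the
support of $W_\infty$, we have
$\|(W_\infty+P-P_\theta)v\|\le Ce^{-S/h}\tn v$. By Proposition \ref{nontrap},
$\tn{\cR f}\le h^{-N}e^{S/h}\|f\|$. The two exponentials cancel.
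\end{proof}

\section{Comparison with the resonant state}\label{seccomp}

Let $\rho\in\cD$ and $P_\theta u=\rho u$, with $\|u\|=1$. Then
$u=\cR(\rho)W_0u$, so $\tn u$ is tempered by Proposition \ref{agmon}. By
\eqref{form},
\begin{equation}\label{allres}
\Im\rho=\Im\la(P_\theta-P)u,u\ra=\cO(h^\beta e^{-2S/h})
\end{equation}
for some $\beta$. This is the last assertion of Theorem \ref{main}.

\begin{proposition}\label{golden}
For some $c>0$, there is exactly one resonance $\rho_1$ in
$\cD\cap\{\Re\zeta\le E+ch\}$. It satisfies $\rho_1=E+\cO(h^\infty)$ and
$$
\Im\rho_1=-\Im\la\cR(E)g,g\ra+\cO(h^\infty e^{-2S/h}).
$$
\end{proposition}

\begin{proof}
The two lowest eigenvalues of $P_2$ are $he_j+o(h)$, $j=1,2$ (\cite{HeSj1},
\cite[Chapter 4]{DiSj}). Since $|r_{2,2}-r_{2,2}(0,0)|^2\le Cp_2$, the sharp
G{\aa}rding inequality gives
$\|(R_{2,2}-r_{2,2}(0,0))v\|^2\le C\la(P_2+h)v,v\ra$, and hence
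$\pm h(R_{2,2}-r_{2,2}(0,0))\le C\sqrt h\,(P_2+h)$. By min-max, the two lowest
eigenvalues of $P_2+hR_{2,2}$ are $h(e_j+r_{2,2}(0,0))+o(h)$. As
$(P_2+hR_{2,2}-E)w_2=\cO(h^2)$, the function $w_2$ is within $o(1)$ of a
normalized ground state.

Consequently $W=h\la\cdot,w\ra w$ satisfies \eqref{coercive} for
$\Re\zeta\le E+ch$, with some $0<c<\frac12$. Also $BW=\cO(h^\infty)$, because $w$
is exponentially small away from $0$. So
$\cR_1(\zeta)=(P_\theta+W-\zeta)^{-1}$ is holomorphic and tempered there, and
$$
\cR_1(\zeta)w=(E+h-\zeta)^{-1}w+\cO(h^\infty).
$$
The number $\zeta$ is an eigenvalue of $P_\theta$ if and only if
$h\la\cR_1(\zeta)w,w\ra=1$. Multiplied by $E+h-\zeta$, this equation reads
$\zeta-E+\cO(h^\infty)=0$. By Rouch\'e's theorem it has exactly one root
$\rho_1$. The eigenfunction $u=h\cR_1(\rho_1)w$ equals $w+\cO(h^\infty)$ in
$L^2$, and $\tn u$ is tempered, as above.

Now
\begin{align*}
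(P_\theta+W_0-E)(u-w)+g={}&(\rho_1-E)u+W_0(u-w)\\
&-((P-E)w-g)-(P_\theta-P)w .
\end{align*}
After multiplication by $e^{\psi/h}$, each of the four terms on the right is
$\cO(h^\infty)$ in $L^2$. With $v=\cR(E)g$, Proposition \ref{agmon} shows that
$\tn v$ is tempered and that $\tn{u-w+v}=\cO(h^\infty)$. Insert this in
$\Im\rho_1\|u\|^2=\Im\la(P_\theta-P)u,u\ra$. The terms containing $w$ are
negligible by \eqref{far}, and those containing $u-w+v$ by \eqref{form}. What
remains is
$$
\Im\la(P_\theta-P)v,v\ra=\Im\la(P_\theta+W_0-E)v,v\ra=\Im\la g,v\ra .
$$
Since $\|u\|=1+\cO(h^\infty)$, the proposition follows from \eqref{allres}.
\end{proof}

\section{Asymptotics of the width}\label{secwidth}

Write $g=h^{(n_0+1)/2-n/4}e^{-S/h}g_0$, where $g_0=e^{-(\Phi_0-S)/h}a$. The
function $g_0$ is bounded in $L^2$, and microlocalized on the compact set
$\Gamma\times\{0\}$. Near that set, $p_1$ is small and $p_2$ is not. For
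$|\tau|\le\tau_0$ small, Lax's construction \cite{La} therefore represents
$g_\tau=e^{-i\tau(P-E)/h}g_0$, modulo $\cO(h^\infty)$ in $H^2$, as
\begin{equation}\label{lax}
\sum_{j=1,2}(2\pi h)^{-n}\iint e^{i(\vartheta_j(\tau,x,\eta)-x'\cdot\eta)/h}
c_j(\tau,x,\eta;h)\,g_0(x')\,dx'\,d\eta .
\end{equation}
Here $\partial_\tau\vartheta_j+p_j(x,\partial_x\vartheta_j)=0$ and
$\vartheta_j|_{\tau=0}=x\cdot\eta$, and the $c_j$ are classical matrix symbols
supported near $\Gamma\times\{0\}$. (At each order, the $j$-th row of $c_j$
solves a transport equation, and the other row is found by dividing by
$p_1-p_2$. The initial data are fixed by $c_1+c_2={\bf I}_2$ near
$\Gamma\times\{0\}$.) At $\tau=0$, the leading term of $c_1$ is $\diag(1,0)$
near that set.

Let $\chi_0\in C_0^\infty((-\tau_0,\tau_0))$ be real, even, and equal to $1$ near
$0$.

\begin{lemma}\label{short}
One has $\Im\rho_1=-h^{n_0+1-n/2}e^{-2S/h}(I+\cO(h^\infty))$, where
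$$
I=\frac1{2h}\int_\R\chi_0(\tau)\la g_\tau,g_0\ra\,d\tau .
$$
\end{lemma}

\begin{proof}
Put
$$
v=\frac ih\int_0^\infty\chi_0(\tau)g_\tau\,d\tau,\qquad
g^+=-\int_0^\infty\chi_0'(\tau)g_\tau\,d\tau .
$$
Then $(P-E)v=g_0-g^+$ and $\Im\la v,g_0\ra=I$. By \eqref{lax}, $v$ is
$\cO(h^\infty)$ outside a small neighbourhood of $\Gamma$. So \eqref{far} gives
$\cR(E)g_0=v+\cR(E)g^++\cO(h^\infty)$.

The term $j=2$ of \eqref{lax} contributes $\cO(h^\infty)$ to $g^+$, because
$\partial_\tau\vartheta_2\ne0$. Thus $g^+$ is microlocalized on the points
$\exp(\tau H_{p_1})(y,0)$ with $y\in\Gamma$, $\tau>0$ and
$\tau\in\supp\chi_0'$. Being odd in $\xi$, $b$ vanishes on $\Gamma\times\{0\}$.
By \eqref{escape}, $b\ge3\delta_0$ at the former points, for some $\delta_0>0$
independent of $M$. The functional calculus gives
${\bf 1}_{B\ge\delta_0}g_0=\cO(h^\infty)$ and
${\bf 1}_{B\le2\delta_0}g^+=\cO(h^\infty)$. Since $e^{\theta/h}=h^{-M}$,
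Proposition \ref{nontrap} yields
$$
|\la\cR(E)g^+,g_0\ra|\le Ch^{-1}\|e^{-\theta B/h}g^+\|\,\|e^{\theta B/h}g_0\|
=\cO(h^{\delta_0M-1}).
$$
By Proposition \ref{golden}, the lemma holds with the remainder
$\cO(h^{\delta_0M-1})$. But $\rho_1$ and $I$ do not depend on $M$, which is
arbitrarily large.
\end{proof}

It remains to expand $I$. Insert \eqref{lax}; the term $j=2$ is again negligible.
We are left with $(2h)^{-1}(2\pi h)^{-n}$ times an integral in
$(\tau,x,x',\eta)\in\R^{3n+1}$, whose amplitude is a compactly supported
log-symbol and whose phase is
$$
\Psi=\vartheta_1(\tau,x,\eta)-x'\cdot\eta+i(\Phi_0(x)-S)+i(\Phi_0(x')-S).
$$
We have $\Im\Psi\ge0$. If $\Im\Psi=0$ and $d\Psi=0$, then $x,x'\in\Gamma$,
$\eta=0$ and $\exp(\tau H_{p_1})(x',0)=(x,0)$. As $\nabla V_1\ne0$ and $\tau_0$
is small, this forces $\tau=0$ and $x=x'$, and then $\Psi=0$.

We take as a parameter the point $y\in\Gamma$ nearest to $x$, and put the origin
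at $y$. Then $x$ runs over the normal space $N_y$ of $\Gamma$. This space
contains $\bn=\nabla V_1(y)$ and is the range of $H=\Phi_0''(y)$, which is
positive definite on it. The quadratic part of $\Psi$ is
$$
\Psi_2=(x-x')\cdot\eta-\tau\,\bn\cdot x+\tfrac i2(Hx\cdot x+Hx'\cdot x').
$$
A complex null vector of $\Psi_2''$ satisfies $x'=x$, $\eta=iHx$,
$\bn\cdot x=0$ and $2iHx=\tau\bn$. Then $Hx\cdot\bar x=0$, and the vector is
zero. So $\Psi_2$ is non-degenerate. Integrating first in $\eta$ and $\tau$, we
find
$$
\int e^{i\Psi_2}=\frac{(2\pi)^{n+1}}{|\bn|}
\int_{N_y\cap\bn^\perp}e^{-Hx\cdot x}\,dx=:m(y)>0 .
$$

We now apply stationary phase for a complex phase with non-negative imaginary
part \cite[Theorems 7.7.1 and 7.7.5]{Ho}, in $3n+1-n_\Gamma$ variables and
uniformly in $y$, and we integrate over $\Gamma$. This shows that
$I=h^{(n-1-n_\Gamma)/2}f$, where $f$ is a log-symbol with
$$
f_{0,0}=\frac1{2(2\pi)^n}\int_\Gamma|a_0(y)|^2\,m(y)\,dy .
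$$
By Proposition \ref{quasimode}, this number is positive under Assumption
\ref{A6} and zero otherwise. Finally,
$$
n_0+1-\frac n2+\frac{n-1-n_\Gamma}2=n_0+\frac{1-n_\Gamma}2,
$$
and Theorem \ref{main} follows from Lemma \ref{short}. \qed

\begin{thebibliography}{MeUh}

\bibitem[As]{As} S. Ashida, \emph{Molecular predissociation resonances below an
energy level crossing}, arXiv:1707.07963.

\bibitem[BrMa]{BrMa} P. Briet, A. Martinez, \emph{Estimates on the molecular
dynamics for the predissociation process}, J. Spectr. Theory 7 (2017), 487--517.

\bibitem[CaSi]{CaSi} P. Cannarsa, C. Sinestrari, \emph{Semiconcave functions,
Hamilton--Jacobi equations, and optimal control}, Birkh\"auser, 2004.

\bibitem[Co]{Co} S. Coleman, \emph{Fate of the false vacuum: semiclassical
theory}, Phys. Rev. D 15 (1977), 2929--2936.

\bibitem[CoTh]{CoTh} J.-M. Combes, L. Thomas, \emph{Asymptotic behaviour of
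eigenfunctions for multiparticle Schr\"odinger operators}, Comm. Math. Phys. 34
(1973), 251--270.

\bibitem[DiSj]{DiSj} M. Dimassi, J. Sj\"ostrand, \emph{Spectral asymptotics in
the semi-classical limit}, Cambridge University Press, 1999.

\bibitem[FLM]{FLM} S. Fujii\'e, A. Lahmar-Benbernou, A. Martinez, \emph{Width of
shape resonances for non globally analytic potentials}, J. Math. Soc. Japan 63
(2011), 1--78.

\bibitem[GeMa]{GeMa} C. G\'erard, A. Martinez, \emph{Principe d'absorption
limite pour des op\'erateurs de Schr\"odinger \`a longue port\'ee}, C. R. Acad.
Sci. Paris 306 (1988), 121--123.

\bibitem[GeSi]{GeSi} C. G\'erard, I. M. Sigal, \emph{Space-time picture of
semiclassical resonances}, Comm. Math. Phys. 145 (1992), 281--328.

\bibitem[GrMa]{GrMa} A. Grigis, A. Martinez, \emph{Resonance widths for the
molecular predissociation}, Anal. PDE 7 (2014), 1027--1055; arXiv:1205.5196.

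\bibitem[HeMa]{HeMa} B. Helffer, A. Martinez, \emph{Comparaison entre les
diverses notions de r\'esonances}, Helv. Phys. Acta 60 (1987), 992--1003.

\bibitem[HeSj1]{HeSj1} B. Helffer, J. Sj\"ostrand, \emph{Multiple wells in the
semi-classical limit I}, Comm. Partial Differential Equations 9 (1984), 337--408.

\bibitem[HeSj2]{HeSj2} B. Helffer, J. Sj\"ostrand, \emph{R\'esonances en limite
semi-classique}, M\'em. Soc. Math. France 24--25 (1986).

\bibitem[H\"o]{Ho} L. H\"ormander, \emph{The analysis of linear partial
differential operators I}, Springer, 1983.

\bibitem[Hu]{Hu} W. Hunziker, \emph{Distortion analyticity and molecular
resonance curves}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 45 (1986), 339--358.

\bibitem[Kl]{Kl} M. Klein, \emph{On the mathematical theory of predissociation},
Ann. Physics 178 (1987), 48--73.

\bibitem[La]{La} P. D. Lax, \emph{Asymptotic solutions of oscillatory initial
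value problems}, Duke Math. J. 24 (1957), 627--646.

\bibitem[Ma]{Ma} A. Martinez, \emph{Resonance free domains for non globally
analytic potentials}, Ann. Henri Poincar\'e 3 (2002), 739--756.

\bibitem[MaSo]{MaSo} A. Martinez, V. Sordoni, \emph{Widths of highly excited
resonances in multidimensional molecular predissociation}, arXiv:1806.07142.

\bibitem[MeUh]{MeUh} R. Melrose, G. Uhlmann, \emph{Lagrangian intersection and
the Cauchy problem}, Comm. Pure Appl. Math. 32 (1979), 483--519.

\bibitem[Pe]{Pe} P. Pettersson, \emph{WKB expansions for systems of
Schr\"odinger operators with crossing eigenvalues}, Asymptotic Anal. 14 (1997),
1--48.

\bibitem[SjZw]{SjZw} J. Sj\"ostrand, M. Zworski, \emph{Fractal upper bounds on
the density of semiclassical resonances}, Duke Math. J. 137 (2007), 381--459.

\end{thebibliography}

\end{document}
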